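\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{A short proof of compactness for scalar-flat metrics on 3-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almaraz, de Queiroz and Wang on the compactness of conformal scalar-flat metrics with constant boundary mean curvature in dimension three, subcritical exponents included. The problem is written as an integral equation on the boundary, and a Pohozaev identity is applied once, around the highest peak of the solution. The argument uses neither isolated simple blow-up points nor the linearized equation.
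\end{abstract}

\noindent\textbf{Keywords:} boundary Yamabe problem, compactness, Green's function, Pohozaev identity, positive mass theorem.

\noindent\textbf{Mathematics Subject Classification:} 53C21, 35J65, 35B45.

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth, compact, connected Riemannian 3-manifold with nonempty boundary $\Sigma$ and inward unit normal $\eta$. We write $R_g$ for the scalar curvature and $h_g$ for the mean curvature of $\Sigma$, normalized to equal $1$ on the unit ball. Given a constant $K>0$ and an exponent $1<p\le 3$, we consider the positive solutions of
\begin{equation}\label{main:eq}
\begin{cases}
L_gu=0,&\text{in }M,\\
B_gu+Ku^p=0,&\text{on }\Sigma,
\end{cases}
\end{equation}
where $L_g=\Delta_g-\frac18R_g$ and $B_g=\p_\eta-\frac12h_g$.

For $p=3$, the equations say that $u^4g$ is scalar-flat and has boundary mean curvature $2K$. The search for such metrics goes back to Escobar \cite{escobar}, and weak solutions are smooth by the work of Cherrier \cite{cherrier}. The relevant conformal invariant is
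$$
Q(M,\p M)=\inf_{u|_\Sigma\not\equiv0}
\frac{\int_M\big(|\nabla u|^2+\frac18R_gu^2\big)\,dv+\frac12\int_\Sigma h_gu^2\,d\sigma}
{\big(\int_\Sigma u^4\,d\sigma\big)^{1/2}}\,.
$$
On the ball, the conformal group generates unbounded families of solutions. Almaraz, de Queiroz and Wang showed that this is the only exception.

\begin{theorem}[\cite{AQW}]\label{main:thm}
Assume that $Q(M,\p M)>0$ and that $(M,g)$ is not conformally equivalent to the unit ball. Fix $K>0$, $\gamma_0>0$ and $0<\alpha<1$. There is a constant $C$ such that every positive solution of \eqref{main:eq} with $1+\gamma_0\le p\le3$ satisfies
$$
C^{-1}\le u\le C\qquad\text{and}\qquad\|u\|_{C^{2,\alpha}(M)}\le C .
$$
\end{theorem}

Our purpose is to give a simpler proof of this theorem.

On closed manifolds, the corresponding question is due to Schoen \cite{schoen}. Compactness was proved by Li and Zhu \cite{li-zhu2} in dimension three and by Khuri, Marques and Schoen \cite{KMS} up to dimension $24$, and it fails in higher dimensions \cite{brendle,brendle-marques}. For \eqref{main:eq}, Felli and Ould Ahmedou \cite{FA} settled the three-dimensional case with umbilic boundary. After \cite{AQW}, Kim, Musso and Wei \cite{KMW} treated dimensions four and five, and Almaraz and Wang \cite{AW} treated positive scalar curvature in dimension three. Recently Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} showed that, for the critical exponent, compactness holds up to dimension $14$ and fails beyond it.

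The proofs of Theorem \ref{main:thm} that we know of follow Schoen's scheme. One selects all the peaks of a solution and develops the theory of isolated and isolated simple blow-up points. Near a simple point, the solution is compared with a bubble plus a correction that solves a linearized problem, and this comparison yields a sign in the Pohozaev identity. The sign is then used three times: to show that isolated points are simple, to keep the peaks apart, and to contradict the positive mass theorem.

We retain from this scheme only the opposition between the Pohozaev identity and the mass. We write the solution as the potential of a measure $\mu$ on $\Sigma$, normalized so that the highest bubble carries measure one. We move away from that bubble until a fixed small amount of additional measure is detected, or until a fixed radius is reached. Inside the resulting disc, a short absorption argument gives the sharp decay of the solution. The Pohozaev identity on this disc then says that
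\begin{center}
(the mass at the peak) $+$ (the potential of the rest of $\mu$ at the peak)
\end{center}
is asymptotically nonpositive, after multiplication by the radius. The first term is positive and the second is nonnegative, and by the choice of the disc one of them is not negligible. The other peaks are never located or counted: they enter only through the sign of their potential.

No correction to the bubble is needed, for the following reason. In the kernel of our Pohozaev identity, the second fundamental form appears at leading order as a \emph{bounded} function that changes sign under a quarter turn. Convergence of $\mu$ in total variation near the peak, with no rate, is enough to discard it.

Several of the tools are borrowed. Blow-up analysis by integral equations, with a Pohozaev identity in integral form, was developed by Jin, Li and Xiong \cite{JLX} and by Li and Xiong \cite{li-xiong}, there within Schoen's scheme. Symmetrizing a singular kernel to lower its order is a device from vortex dynamics \cite{delort}. Our stopping radius is a relative of Druet's radius of influence \cite{druet}, and the weighted maximum in Proposition \ref{decay} is the usual one from $\e$-regularity theory \cite{schoen2}. The treatment of the Green's function is modeled on Lee and Parker \cite{lee-parker}, and a symmetry cancellation of the second fundamental form also occurs in \cite{AQW}. Apart from linear elliptic theory, we quote two results, both also used in \cite{AQW}: the Liouville theorem on the half-space (Theorem \ref{liouville}) and the positive mass theorem (Theorem \ref{pmt}).

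Section \ref{sec:pre} fixes the notation and the conformal metric. Section \ref{sec:green} deals with the Green's function, its mass and the Pohozaev identity. The decay estimate is in Section \ref{sec:blowup} and the sign restriction in Section \ref{sec:sign}. Theorem \ref{main:thm} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Repeated indices are summed, with $1\le k,l\le2$ and $1\le a,b,c,e\le3$. We set $\R^3_+=\{z_3\ge0\}$ and $\bar z=(z_1,z_2)$. The symbol $O_j(|z|^s)$ stands for a function whose derivatives of order $m\le j$ are $O(|z|^{s-m})$. We fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

On $\Sigma$ we use the distance $d=\min\{d_\Sigma,1\}$, where $d_\Sigma$ is the intrinsic distance, infinite between different components. Its open discs are denoted by $D_t(x)$. Since $\Sigma$ is a compact surface,
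\begin{equation}\label{int:d}
\int_{D_t(x)}\frac{d\sigma(y)}{d(x,y)}\le Ct\qquad\text{for all }x\in\Sigma,\ t>0 .
\end{equation}

\subsection{Solutions on the half-space}

Let $U(z)=\big(|\bar z|^2+(1+z_3)^2\big)^{-1/2}$. The following classification is due to Li and Zhu \cite{li-zhu} for $p=3$ and to Hu \cite{hu} for $p<3$; see also Ou \cite{ou}.

\begin{theorem}\label{liouville}
Let $1<p\le3$, and let $v\in C^2(\R^3_+)$ be a positive harmonic function with $\p_3v+v^p=0$ on $\p\R^3_+$. Then $p=3$ and $v(z)=\lambda^{-1/2}U\big((z-z_0)/\lambda\big)$ for some $\lambda>0$ and $z_0\in\p\R^3_+$.
\end{theorem}

In particular $v=U$ if $\max v=v(0)=1$. In polar coordinates on $\p\R^3_+$ one finds
\begin{equation}\label{int:U}
\frac1{2\pi}\int_{|\bar z|<R}U^3\,d\bar z=1-\frac1{\sqrt{1+R^2}}\,,\qquad
\frac1{2\pi}\int_{|\bar z|<R}\frac{U^3}{|\bar z|}\,d\bar z=\frac R{\sqrt{1+R^2}}\,.
\end{equation}

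\subsection{The conformal metric and its Fermi coordinates}

Let $\zeta>0$ be a first eigenfunction of the problem $L_g\zeta+\lambda\zeta=0$, $B_g\zeta=0$. Testing $Q(M,\p M)>0$ with $\zeta$ gives $\lambda>0$. Thus $\zeta^4g$ has positive scalar curvature and minimal boundary. We replace $g$ by $\zeta^4g$ and $u$ by $K^{1/(p-1)}\zeta^{-1}u$; the factor $K^{1/(p-1)}$ is bounded above and below because $p\ge1+\gamma_0$. By the conformal covariance of $L_g$ and $B_g$, we may therefore assume from now on that
$$
R_g>0,\qquad h_g=0,
$$
and that $u>0$ solves
\begin{equation}\label{eq:u}
\begin{cases}
L_gu=0,&\text{in }M,\\
\p_\eta u+\zeta^{-\tau}u^p=0,&\text{on }\Sigma,
\end{cases}
\qquad\text{where }\tau=3-p\ge0 .
\end{equation}
Such a function is subharmonic, so its maximum is attained on $\Sigma$.

Fermi coordinates $z$ centered at $y\in\Sigma$ consist of normal coordinates $\bar z$ on $\Sigma$ and the distance $z_3$ to $\Sigma$. We fix a small $\delta\in(0,\frac1{20})$ such that they are defined for $|z|\le10\delta$ at every $y$, and such that the discs of radius at most $10\delta$ in $\Sigma$ are strongly convex. In these coordinates $\p_\eta=\p_3$, $g_{a3}=\delta_{a3}$ and
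\begin{equation}\label{exp:g}
g_{kl}=\delta_{kl}-2\pi_{kl}z_3+O(|z|^2),
\end{equation}
where $\pi_{kl}=\pi_{kl}(y)$ is the second fundamental form. It is trace-free, so $\det g=1+O(|z|^2)$ and
\begin{equation}\label{exp:L}
\Delta_g=\Delta+2z_3\pi_{kl}\p_k\p_l+O(|z|^2)\,\p^2+O(|z|)\,\p ,
\end{equation}
with smooth coefficients. We shall use twice that \emph{a quarter turn of the plane changes the sign of a trace-free quadratic form}.

\section{The Green's function, the mass and the Pohozaev identity}\label{sec:green}

The constants in this section are uniform with respect to the points of $\Sigma$ involved.

\subsection{The Green's function}

In Fermi coordinates centered at $y\in\Sigma$, define
$$
\Phi_y(z)=q(z)\left(\frac{z_3}{2|z|^3}+\frac1{4(|z|+z_3)^2}\right),\qquad q(z)=\pi_{kl}(y)z_kz_l .
$$
This function is homogeneous of degree zero, and equals $q(z)/(4|z|^2)$ when $z_3=0$.

\begin{proposition}\label{green}
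For each $y\in\Sigma$ there are a number $A(y)$ and a positive smooth function $G(\cdot,y)$ on $M\setminus\{y\}$, with $L_gG(\cdot,y)=0$ and $\p_\eta G(\cdot,y)=0$, such that
\begin{equation}\label{exp:G}
G(z,y)=|z|^{-1}+\Phi_y(z)+A(y)+O_2(|z|^{1/2})\qquad\text{for }0<|z|\le2\delta .
\end{equation}
The function $A$ is bounded. On $\Sigma\times\Sigma$ the kernel $G$ is symmetric and satisfies
\begin{equation}\label{bound:G}
C^{-1}d^{-1}\le G\le Cd^{-1},\qquad|\nabla G|\le Cd^{-2}.
\end{equation}
Every solution of \eqref{eq:u} satisfies
\begin{equation}\label{repr}
u(x)=\frac1{2\pi}\int_\Sigma G(x,y)\,\zeta(y)^{-\tau}u(y)^p\,d\sigma(y)\qquad\text{for }x\in\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $qz_3$ is harmonic of degree three, so $\Delta(qz_3|z|^{-3})=-12qz_3|z|^{-5}$. The function $q/(|z|+z_3)^2$ is harmonic: it is the real part of a constant times the square of the stereographic coordinate $(z_1+\sqrt{-1}\,z_2)/(|z|+z_3)$ of $z/|z|$. Hence
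$$
\Delta\Phi_y=-6qz_3|z|^{-5}=-2z_3\pi_{kl}\p_k\p_l|z|^{-1}.
$$
On $z_3=0$ we have $\p_3\Phi_y=\frac12q|z|^{-3}-\frac12q|z|^{-3}=0$. By \eqref{exp:L}, the function $\Gamma=\chi(|z|/4\delta)\,(|z|^{-1}+\Phi_y)$ therefore satisfies, away from $y$,
$$
L_g\Gamma=O_1(|z|^{-1}),\qquad\p_\eta\Gamma=0 .
$$
Since $|z|^{-1}$ is square integrable and $R_g>0$, the problem $L_gw=-L_g\Gamma$, $\p_\eta w=0$ has a solution bounded in $H^2(M)\subset C^{1/2}(M)$. Set $G(\cdot,y)=\Gamma+w$ and $A(y)=w(y)$. Then $w-A(y)=O(|z|^{1/2})$ and $L_g(w-A(y))=O_1(|z|^{-1})$. The Schauder estimates for the Neumann problem on the half-annuli $t/2<|z|<2t$, rescaled to unit size, give \eqref{exp:G}. Outside a fixed neighborhood of $y$, they give a uniform $C^1$ bound.

As $G(\cdot,y)\to+\infty$ at $y$, the strong maximum principle and Hopf's lemma show that $G>0$. Green's identity, with small half-balls around the poles removed, gives the symmetry and \eqref{repr}. By the symmetry and the $C^1$ bound, $G$ is continuous off the diagonal of $\Sigma\times\Sigma$. Thus \eqref{bound:G} follows from \eqref{exp:G} near the diagonal and from compactness away from it.
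\end{proof}

For a vector field $X$ on $\Sigma$, we write $X_x+X_y$ for the derivative along $X$ in both variables of a function of $(x,y)$. If $\gamma$ is the unit speed minimizing geodesic between two points with $0<d(x,y)<2\delta$, the first variation formula reads
\begin{equation}\label{first:var}
(X_x+X_y)\,d=\int_\gamma\langle\nabla_{\dot\gamma}X,\dot\gamma\rangle .
\end{equation}
For such points, \eqref{exp:G} and the symmetry of $G$ give $|\nabla(G-d^{-1})|\le Cd^{-1}$. Together with \eqref{first:var} and \eqref{bound:G}, this shows that on all of $\Sigma\times\Sigma$
\begin{equation}\label{bound:XG}
|(X_x+X_y)G|\le C\|X\|_{C^1}\,d^{-1}.
\end{equation}
For a dilation field we need a more precise formula.

\begin{lemma}\label{dilation}
The function $A$ is continuous. Moreover, let $x_0\in\Sigma$, use normal coordinates on $D_\delta(x_0)$, and set
$$
X=x_k\p_k,\qquad a(\xi)=\frac{\pi_{kl}(x_0)\xi_k\xi_l}{4|\xi|^2},\qquad\ell=|x|+|y| .
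$$
Then, for $x\ne y$ in $D_\delta(x_0)$,
$$
(X_x+X_y)G+G=A(x_0)+a(x-y)+O\big(\ell^{3/2}d^{-1}\big).
$$
\end{lemma}

\begin{proof}
Note that $d=d(x,y)$ is comparable to $|x-y|$ and that $d\le\ell$. Choose an orthonormal frame on $D_\delta(x_0)$ that is the coordinate frame at $x_0$. The Fermi coordinates of $x$ centered at $y$ are then $\bar z=T(x,y)(x-y)$, where $T$ is a smooth invertible matrix and $T(0,0)=\mathrm{Id}$. So $\Phi_y(z)=\Psi(x,y,x-y)$, where $\Psi(x,y,\xi)$ is smooth for $\xi\ne0$, homogeneous of degree zero in $\xi$, and equal to $a(\xi)$ at $x=y=0$. It follows that $\Phi_y(z)-a(x-y)$ is $O(\ell)$, with $x$-gradient $O(\ell/d)$. By \eqref{exp:G},
$$
G(x,y)=d^{-1}+a(x-y)+A(y)+E(x,y),\qquad|E|+d\,|\nabla_xE|\le C\ell^{1/2}.
$$
Since $G$, $d$ and $a(x-y)$ are symmetric, exchanging $x$ and $y$ gives $|A(x)-A(y)|\le C\ell^{1/2}$. Taking $x=x_0$, we see that $A$ is H\"older continuous. Hence
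$$
\mathcal E=G-d^{-1}-a(x-y)-A(x_0)
$$
satisfies $|\mathcal E|+d\,|\nabla_x\mathcal E|\le C\ell^{1/2}$. It is symmetric, so the same bound holds for $\nabla_y\mathcal E$, and
$$
|(X_x+X_y)\mathcal E|+|\mathcal E|\le C\ell^{3/2}d^{-1}.
$$
By homogeneity, $(X_x+X_y)\,a(x-y)=0$. Finally $\nabla X=\mathrm{Id}+O(|x|^2)$, so \eqref{first:var} gives $(X_x+X_y)d^{-1}+d^{-1}=O(\ell^2d^{-1})$. Adding these terms proves the lemma.
\end{proof}

\subsection{The mass}

Let $(\hat M,\hat g)$ be a connected 3-manifold with boundary. Suppose that, outside a compact set, it is diffeomorphic to the complement of a half-ball in $\R^3_+$, with coordinates $\xi$ in which $\hat g_{ab}=\delta_{ab}+O_2(|\xi|^{-s})$ for some $s>\frac12$. If $R_{\hat g}$ and $h_{\hat g}$ are integrable, its mass is
$$
m(\hat g)=\lim_{R\to\infty}\left\{\int_{|\xi|=R,\ \xi_3\ge0}(\p_b\hat g_{ab}-\p_a\hat g_{bb})\frac{\xi_a}{|\xi|}
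+\int_{|\xi|=R,\ \xi_3=0}\hat g_{k3}\frac{\xi_k}{|\xi|}\right\}.
$$
The boundary is allowed to have compact components.

\begin{theorem}[Almaraz, Barbosa and de Lima \cite{ABL}]\label{pmt}
If in addition $\hat M$ is orientable, $R_{\hat g}\ge0$ and $h_{\hat g}\ge0$, then $m(\hat g)\ge0$. Equality holds only if $(\hat M,\hat g)$ is isometric to $\R^3_+$.
\end{theorem}

\begin{proposition}\label{A:pos}
If $M$ is not conformally equivalent to the ball, then $\min_\Sigma A>0$.
\end{proposition}

\begin{proof}
By continuity it suffices to prove that $A(y)>0$ for each $y\in\Sigma$. The metric $\hat g=G(\cdot,y)^4g$ on $M\setminus\{y\}$ has $R_{\hat g}=0$ and $h_{\hat g}=0$. In the coordinates $\xi=z/|z|^2$ it is $\hat g_{ab}=(|z|G)^4S_{ac}S_{be}\,g_{ce}(z)$, where $S_{ab}=\delta_{ab}-2\xi_a\xi_b/|\xi|^2$. By \eqref{exp:g} and \eqref{exp:G},
$$
\hat g_{ab}=\Big(1+\frac{4A(y)}{|\xi|}\Big)\delta_{ab}+H_{ab}+O_2(|\xi|^{-3/2}),\qquad
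H_{ab}=\frac{4\Phi_y(\xi)}{|\xi|}\delta_{ab}-\frac{2\xi_3}{|\xi|^2}S_{ak}S_{bl}\pi_{kl}.
$$
The integrals defining the mass are linear in $\hat g-\delta$ and invariant under rotations about the $\xi_3$-axis. A quarter turn takes the tensor $H$ to $-H$, so $H$ contributes nothing. The remainder contributes $O(R^{-1/2})$, and the first term gives $m(\hat g)=16\pi A(y)$.

Suppose first that $M$ is orientable. By Theorem \ref{pmt}, $A(y)\ge0$. If $A(y)=0$, there is an isometry $J_0:(M\setminus\{y\},\hat g)\to\R^3_+$. Compose it with the inversion in the unit sphere centered at $(0,0,-1)$. We obtain a diffeomorphism $J$ onto a closed ball minus a boundary point, with $J^*g_{\rm eucl}=w^4g$ and $w=G(\cdot,y)\,(U\circ J_0)$. Near $y$, $|J_0|$ is comparable to $|z|^{-1}$, so $w$ is bounded above and below by positive constants. Away from $y$ it solves $L_gw=0$, $\p_\eta w+w^3=0$. A point has zero capacity, so $w$ is a weak solution on $M$, and hence is smooth. The components of $J$ have vanishing Hessian in the smooth metric $w^4g$. Thus $J$ extends smoothly over $y$ to an isometry from $(M,w^4g)$ onto the ball, which is excluded.

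If $M$ is not orientable, let $G'$ and $A'$ be the corresponding objects on its orientable double cover, and let $y',y''$ be the lifts of $y$. The lift of $G(\cdot,y)$ equals $G'(\cdot,y')+G'(\cdot,y'')$, because the difference is a bounded solution of the homogeneous Neumann problem. Therefore $A(y)=A'(y')+G'(y',y'')$, and this is positive since $A'\ge0$.
\end{proof}

\subsection{The Pohozaev identity}

\begin{proposition}\label{pohozaev}
Let $u$ solve \eqref{eq:u}, and set $f=\zeta^{-\tau}u^p$. For a smooth vector field $X$ on $\Sigma$, define $\theta=\Div X-\tau X(\log\zeta)$ and
$$
P(x,y)=(X_x+X_y)G(x,y)+\frac{\theta(x)+\theta(y)}{p+1}\,G(x,y).
$$
Then $|P|\le C\|X\|_{C^1}d^{-1}$ and
$$
\iint_{\Sigma\times\Sigma}P(x,y)f(x)f(y)\,d\sigma(x)\,d\sigma(y)=0 .
$$
\end{proposition}

\begin{proof}
The bound follows from \eqref{bound:G} and \eqref{bound:XG}. The divergence theorem for $\zeta^{-\tau}u^{p+1}X$ gives
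$$
\int_\Sigma(Xu)f+\frac1{p+1}\int_\Sigma\theta uf=0 .
$$
By \eqref{repr} and the symmetry of $G$, we have $4\pi\int\theta uf=\iint(\theta(x)+\theta(y))\,G\,f(x)f(y)$. It remains to check that
\begin{equation}\label{symm}
4\pi\int_\Sigma(Xu)f=\iint(X_x+X_y)G\;f(x)f(y).
\end{equation}
For small $t>0$, let $G_t=(1-\chi(d/t))G$ and $u_t=\frac1{2\pi}\int G_t(\cdot,y)f(y)$. The kernel $G_t$ is symmetric and has no singularity, so \eqref{symm} holds with $u_t$ and $G_t$ in place of $u$ and $G$. Let $t\to0$. The left side converges because $\int(Xu_t)f=-\int u_t\Div(fX)$ and $u_t\to u$ uniformly. The right side converges by dominated convergence, since \eqref{first:var} and \eqref{bound:XG} bound $(X_x+X_y)G_t$ by a fixed multiple of $d^{-1}$.
\end{proof}

\section{Blow-up estimates}\label{sec:blowup}

In this section and the next, $u_i$ is a sequence of positive solutions of \eqref{eq:u}, with exponents $p_i\in[1+\gamma_0,3]$, such that
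$$
u_i(x_i)=\max_Mu_i\to\infty,\qquad x_i\in\Sigma .
$$
We normalize by
$$
\e_i=\zeta(x_i)^{\tau_i}u_i(x_i)^{1-p_i}\to0,\qquad
W_i=\frac{u_i}{\e_iu_i(x_i)},\qquad
d\mu_i=\frac{\zeta^{-\tau_i}u_i^{p_i}}{2\pi\e_iu_i(x_i)}\,d\sigma .
$$
We drop the index $i$, except from $x_i$, and write $r=d(\cdot,x_i)$ and $D_t=D_t(x_i)$. Limits and $o(1)$ refer to $i\to\infty$, and estimates are asserted for large $i$. By \eqref{repr}, on $\Sigma$ we have
\begin{equation}\label{eq:W}
W=\int_\Sigma G(\cdot,y)\,d\mu(y),\qquad
d\mu=\frac1{2\pi}\Big(\frac{\zeta(x_i)}{\zeta}\Big)^{\tau}\e^{p-2}W^p\,d\sigma,\qquad
W\le W(x_i)=\frac1\e .
\end{equation}
To measure how much of $\mu$ is seen from $x_i$ at the scale $t$, we use the continuous nondecreasing function
$$
F(t)=\int_\Sigma\min\{1,t/r\}\,d\mu .
$$

\begin{lemma}\label{bubble}
After passing to a subsequence, $p\to3$ and the following holds for every fixed $R>0$.

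\smallskip
\noindent(a) In the coordinates $\bar z$ obtained by dividing normal coordinates at $x_i$ by $\e$, the density of $\mu$ converges to $U^3/2\pi$ uniformly on $|\bar z|\le R$.

\smallskip
\noindent(b) $\limsup F(R\e)\le1$.
\end{lemma}

\begin{proof}
In Fermi coordinates centered at $x_i$, let $v(z)=\e W(\e z)$. Then $0<v\le v(0)=1$. The function $v$ is annihilated by the conformal Laplacian of a metric that tends smoothly to the Euclidean one, and $\p_3v+(1+o(1))v^p=0$ on the boundary, with a coefficient that converges locally in $C^1$. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\R^3_+)$, with $p\to p_0\in(1,3]$. The limit is positive by the maximum principle and Hopf's lemma, and is therefore smooth. By Theorem \ref{liouville}, $p_0=3$ and the limit is $U$. Now (a) follows from \eqref{eq:W}.

For (b), recall that $\e\int_\Sigma G(x_i,\cdot)\,d\mu=1$. By (a), \eqref{exp:G} and \eqref{int:U}, the part of this integral over $D_{R\e}$ tends to $R/\sqrt{1+R^2}\ge1-R^{-2}$. Using \eqref{bound:G} for the remaining part, we obtain
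$$
F(R\e)=\mu(D_{R\e})+R\e\int_{\Sigma\setminus D_{R\e}}\frac{d\mu}r\le1+\frac CR+o(1),
$$
with $C$ independent of $R$. Since $F$ is nondecreasing, $R$ may be replaced on the right by any larger number.
\end{proof}

Let $\beta\in(0,1)$ be a small constant, to be fixed in the next proof, and define
$$
\rho=\max\{t\in(0,\delta]:\ F(t)\le1+\beta\}.
$$
By Lemma \ref{bubble}(b), $\rho$ is well defined for large $i$, and
\begin{equation}\label{rho}
\rho/\e\to\infty,\qquad\text{and either }\ \rho=\delta\ \text{ or }\ F(\rho)=1+\beta .
\end{equation}

\begin{proposition}\label{decay}
If $\beta$ is small enough, then $W\le C/r$ on $D_{2\rho}$.
\end{proposition}

\begin{proof}
By Lemma \ref{bubble}(a) and \eqref{int:U}, we can fix $R=R(\beta)$ so that $\mu(D_{R\e})\ge1-\beta$ for large $i$. Since $F(\rho)\le1+\beta$ and $\min\{1,\rho/r\}\ge\frac13$ on $D_{3\rho}$,
\begin{equation}\label{small}
\mu(D_{3\rho}\setminus D_{R\e})\le6\beta .
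\end{equation}
Let $\omega=\min\{r,3\rho-r\}$, and let $x$ be a maximum point of $\omega W$ on $\overline{D}_{3\rho}$. As $\omega\ge r/2$ on $D_{2\rho}$, it suffices to bound $\omega(x)W(x)$. If $r(x)\le2R\e$, then $\omega(x)W(x)\le2R$ by \eqref{eq:W}.

Suppose then that $r(x)>2R\e$, and set $t=\omega(x)/2$ and $D'=D_t(x)$. We have $D'\subset D_{3\rho}\setminus D_{R\e}$. On $D'$ we also have $\omega\ge t$, and hence $W\le2W(x)$. Because $\e W\le1$ and $p\ge2$, the density of $\mu$ on $D'$ is at most
$$
C(\e W)^{p-2}W^2\le CW(x)^2 .
$$
We split the next integral at the distance $b=\sqrt\beta/W(x)$ from $x$, and use \eqref{int:d} and \eqref{small}:
$$
\int_{D'}\frac{d\mu(y)}{d(x,y)}\le CW(x)^2b+\frac{6\beta}b\le C\sqrt\beta\,W(x).
$$
For $y\notin D'$ we have $t/d(x,y)\le6\min\{1,\rho/r(y)\}$. Indeed, the left side is at most $1$, which settles the case $r(y)\le6\rho$; otherwise $d(x,y)\ge r(y)/2$, while $t\le\rho$. Therefore \eqref{eq:W} and \eqref{bound:G} give
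$$
W(x)\le C_1\sqrt\beta\,W(x)+C_1F(\rho)/t ,
$$
where $C_1$ does not depend on $\beta$ or $R$. We fix $\beta$ with $C_1\sqrt\beta\le\frac12$. Since $F(\rho)\le2$, we conclude that $\omega(x)W(x)=2tW(x)\le8C_1$.
\end{proof}

\begin{corollary}\label{tail}
For $\e\le t\le2\rho$ we have $\mu(D_{2\rho}\setminus D_t)\le C(\e/t)^{3/4}$. Consequently $\mu(D_s)\to1$ for any radii $s=s_i\le2\rho$ with $s/\e\to\infty$.
\end{corollary}

\begin{proof}
On $D_{2\rho}$ we have $d\mu\le C\e^{p-2}r^{-p}d\sigma$, and $p\ge11/4$ for large $i$. Integration gives the first claim. Thus $0\le\mu(D_s)-\mu(D_{R\e})\le CR^{-3/4}$ for each fixed $R\ge1$, and the second claim follows from Lemma \ref{bubble}(a) and \eqref{int:U}.
\end{proof}

\section{The Pohozaev sign restriction}\label{sec:sign}

\begin{theorem}\label{sign}
With the notation of Section \ref{sec:blowup},
$$
\limsup_{i\to\infty}\ \rho\left(A(x_i)+\int_{\Sigma\setminus D_{2\rho}}G(x_i,y)\,d\mu(y)\right)\le0 .
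$$
\end{theorem}

\begin{proof}
We apply Proposition \ref{pohozaev} to $X=\chi(r/\rho)\,r\nabla r$, whose $C^1$ norm is bounded independently of $i$. Since $\mu$ is a constant multiple of $f\,d\sigma$,
\begin{equation}\label{P:zero}
\iint P\,d\mu\,d\mu=0,\qquad|P|\le Cd^{-1}.
\end{equation}
Let $s=\e^{1/3}\rho^{2/3}$, so that $s/\e\to\infty$ and $s/\rho\to0$. We divide $\Sigma$ into the core $D_s$, the neck $N=D_{2\rho}\setminus D_s$ and the exterior $\Omega=\Sigma\setminus D_{2\rho}$. On $\Omega$, both $X$ and $\theta$ vanish, so $P=0$ on $\Omega\times\Omega$. On $D_s$, the field $X$ is the dilation field of Lemma \ref{dilation} with $x_0=x_i$, and
\begin{equation}\label{theta}
\theta=2+O(r^2+\tau r).
\end{equation}
By \eqref{bound:G}, \eqref{eq:W} and Proposition \ref{decay},
\begin{equation}\label{potential}
\int_\Sigma\frac{d\mu(y)}{d(x,y)}\le CW(x)\le\frac C{r(x)}\qquad\text{for }x\in D_{2\rho}.
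\end{equation}
There are three kinds of pairs $(x,y)$ to consider.

\medskip\noindent
\emph{At least one point in the neck.} By \eqref{P:zero}, \eqref{potential} and Corollary \ref{tail}, the integral of $\rho|P|$ over these pairs is at most
\begin{equation}\label{neck}
C\,\frac\rho s\,\mu(N)\le C\,\frac\rho s\Big(\frac\e s\Big)^{3/4}=C\Big(\frac\e\rho\Big)^{1/6}\to0 .
\end{equation}

\medskip\noindent
\emph{One point in the core and one in the exterior.} Let $x\in D_s$ and $y\in\Omega$. Then $P=X_xG+\theta(x)G/(p+1)$. By \eqref{bound:G}, both $|X_xG(x,y)|$ and $|G(x,y)-G(x_i,y)|$ are at most
$$
Cs\,r(y)^{-2}\le C(s/\rho)\,G(x_i,y).
$$
Since $p\to3$, \eqref{theta} gives $P(x,y)=(\frac12+o(1))G(x_i,y)$ uniformly. Moreover $\mu(D_s)\to1$, and $\rho\int_\Omega G(x_i,\cdot)\,d\mu\le CF(\rho)\le C$. Counting both orders of the pair, we get
\begin{equation}\label{cross}
2\rho\iint_{D_s\times\Omega}P\,d\mu\,d\mu=\rho\int_\Omega G(x_i,y)\,d\mu(y)+o(1).
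\end{equation}

\medskip\noindent
\emph{Both points in the core.} Here we use that $4/(p+1)\ge1$ and $G>0$. By \eqref{theta} and Lemma \ref{dilation},
$$
P(x,y)\ge A(x_i)+a(x-y)-C(s^{1/2}+\tau)\,\frac{r(x)+r(y)}{d(x,y)}\,.
$$
By \eqref{potential}, the integral of the last quotient over $D_s\times D_s$ is bounded. The last term therefore contributes $o(1)$.

The function $a$, which depends on $i$, is uniformly bounded, is homogeneous of degree zero, and changes sign under a quarter turn. Since $U$ is radial on $\p\R^3_+$,
$$
\iint_{|\bar z|,\,|\bar z'|<R}a(\bar z-\bar z')\,U(\bar z)^3\,U(\bar z')^3\,d\bar z\,d\bar z'=0
$$
for every $R$. By Lemma \ref{bubble}(a), the integral of $a(x-y)$ over $D_{R\e}\times D_{R\e}$ tends to zero. By Corollary \ref{tail}, its integral over the rest of $D_s\times D_s$ is $O(R^{-3/4})$. As $R$ is arbitrary, this term also contributes $o(1)$. Recalling that $\mu(D_s)\to1$ and $\rho\le\delta$, we obtain
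\begin{equation}\label{core}
\rho\iint_{D_s\times D_s}P\,d\mu\,d\mu\ge\rho A(x_i)-o(1).
\end{equation}

\medskip
The theorem follows by inserting \eqref{neck}, \eqref{cross} and \eqref{core} into \eqref{P:zero}.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}\label{sec:proof}

It is enough to prove the estimates for the solutions of \eqref{eq:u}. If these were not uniformly bounded above, there would be a sequence as in Section \ref{sec:blowup}. We have $\min_\Sigma A>0$ by Proposition \ref{A:pos}, and $G(x_i,\cdot)\ge C^{-1}/r$ by \eqref{bound:G}. So Theorem \ref{sign} forces both
$$
\rho\to0\qquad\text{and}\qquad\rho\int_{\Sigma\setminus D_{2\rho}}\frac{d\mu}r\to0 .
$$
The first limit and \eqref{rho} show that $F(\rho)=1+\beta$ for large $i$. The second limit and Corollary \ref{tail} show that
$$
F(\rho)\le\mu(D_{2\rho})+\rho\int_{\Sigma\setminus D_{2\rho}}\frac{d\mu}r\to1 .
$$
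This contradiction proves that $u\le C$.

The Neumann data in \eqref{eq:u} are now bounded, so $u$ is bounded in $C^\alpha(M)$. Evaluating \eqref{repr} at a maximum point gives $\max u\le C(\max u)^p$. Since $p\ge1+\gamma_0$, it follows that $\max_\Sigma u\ge c$ for a uniform constant $c>0$. By the H\"older bound, $u\ge c/2$ on a boundary disc of fixed radius. Then \eqref{repr} and \eqref{bound:G} give $u\ge c'>0$ on all of $\Sigma$. By the maximum principle, $u\ge c'\varphi$ in $M$, where $\varphi$ is the positive solution of $L_g\varphi=0$ with $\varphi=1$ on $\Sigma$. Hence $u\ge C^{-1}$. Finally, the Schauder estimates for the Neumann problem bound $u$ first in $C^{1,\alpha}(M)$ and then in $C^{2,\alpha}(M)$. \qed

\begin{thebibliography}{99}

\bibitem{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, \emph{A positive mass theorem for asymptotically flat manifolds with a non-compact boundary}, Comm. Anal. Geom. 24 (2016), 673--715.

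\bibitem{AQW} S. Almaraz, O. S. de Queiroz and S. Wang, \emph{A compactness theorem for scalar-flat metrics on 3-manifolds with boundary}, J. Funct. Anal. 277 (2019); arXiv:1807.08406.

\bibitem{AW} S. Almaraz and S. Wang, \emph{A compactness theorem for conformal metrics with constant scalar curvature and constant boundary mean curvature in dimension three}, arXiv:2306.07088.

\bibitem{brendle} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{brendle-marques} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.

\bibitem{cherrier} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984), 154--206.

\bibitem{delort} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991), 553--586.

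\bibitem{druet} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004), no. 23, 1143--1191.

\bibitem{escobar} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. 136 (1992), 1--50.

\bibitem{FA} V. Felli and M. Ould Ahmedou, \emph{A geometric equation with critical nonlinearity on the boundary}, Pacific J. Math. 218 (2005), 75--99.

\bibitem{GKMW1} L. Gong, S. Kim, M. Musso and J. Wei, \emph{On critical dimensions for compactness in the boundary Yamabe problem, I}, arXiv:2609.39945.

\bibitem{GKMW2} L. Gong, S. Kim, M. Musso and J. Wei, \emph{On critical dimensions for compactness in the boundary Yamabe problem, II}, arXiv:2610.10485.

\bibitem{hu} B. Hu, \emph{Nonexistence of a positive solution of the Laplace equation with a nonlinear boundary condition}, Differential Integral Equations 7 (1994), 301--313.

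\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{KMS} M. A. Khuri, F. C. Marques and R. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. 81 (2009), 143--196.

\bibitem{KMW} S. Kim, M. Musso and J. Wei, \emph{Compactness of scalar-flat conformal metrics on low-dimensional manifolds with constant mean curvature on boundary}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 1763--1793.

\bibitem{lee-parker} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{li-xiong} Y. Y. Li and J. Xiong, \emph{Compactness of conformal metrics with constant $Q$-curvature. I}, Adv. Math. 345 (2019), 116--160.

\bibitem{li-zhu} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

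\bibitem{li-zhu2} Y. Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{ou} B. Ou, \emph{Positive harmonic functions on the upper half space satisfying a nonlinear boundary condition}, Differential Integral Equations 9 (1996), 1157--1164.

\bibitem{schoen2} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in: Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{schoen} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.

\end{thebibliography}

\end{document}
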